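\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbf R}
\newcommand{\del}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ve}{\varepsilon}
\newcommand{\bK}{\mathbf K}
\newcommand{\bT}{\mathbf T}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\mathrm d}
\let\phi\varphi

\begin{document}

\title{Rigidity of concave spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

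\begin{abstract}
We prove that a Finsler spacetime is locally concave if and only if it is a Berwald spacetime of nonnegative flag curvature in timelike directions. This removes the Berwald hypothesis from a theorem of Beran, Er\"os, Ohta and Rott, and answers their question. The other conditions in their theorem, timelike concavity and the convexity of capsules, are also characterized on arbitrary Finsler spacetimes; they turn out to be strictly weaker than concavity and independent of each other. Moreover, we extend Szab\'o's metrizability theorem to Berwald spacetimes. It follows that a locally concave Finsler spacetime is either Lorentzian or has the geodesics of a Riemannian metric of nonpositive curvature.
\end{abstract}

\section{Introduction}

Synthetic geometry expresses curvature bounds by inequalities between distances. One of the oldest such conditions is Busemann's \emph{convexity} \cite{Bu1}, which asks that the distance between two geodesics be a convex function of their common parameter. It holds in every strictly convex normed space, so one may ask which Finsler manifolds satisfy it locally. Among Berwald manifolds, these are exactly the ones of nonpositive flag curvature, by Krist\'aly--Varga--Kozma \cite{KVK} and Krist\'aly--Kozma \cite{KK}. Ivanov--Lytchak \cite{IL} completed the picture by showing that local convexity forces the Berwald condition.

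In synthetic Lorentzian geometry \cite{KS}, the distance is replaced by the time separation and convexity becomes \emph{concavity} \cite{BKR,EG}. Beran--Er\"os--Ohta--Rott \cite[Theorem~1.1]{BEOR} proved that five conditions are equivalent on a \emph{Berwald} spacetime: nonnegative flag curvature $\bK\ge0$ in timelike directions, local concavity, local timelike concavity, convexity of future capsules, and convexity of past capsules. They asked whether local (timelike) concavity implies the Berwald condition \cite[\S1, \S5.1]{BEOR}. The proof in \cite{IL} uses a Riemannian metric obtained by averaging over the unit sphere, and no such average is available in Lorentzian signature. For the same reason, the analog of Szab\'o's metrizability theorem \cite{Sz} is listed as open in \cite[Remarks~2.4, 5.3]{BEOR}.

We settle both problems, and determine what each of the four synthetic conditions means on an arbitrary Finsler spacetime. As in \cite{BEOR}, the Lagrangian $L$ is smooth off the zero section, it need not be reversible, and the dimension is any $n\ge2$.

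\begin{theorem}[Rigidity of concavity]\label{th:main}
For a Finsler spacetime $(M,L)$, the following are equivalent.
\begin{enumerate}[{\rm (I)}]
\item $(M,L)$ is locally concave.
\item $(M,L)$ is Berwald and $\bK\ge0$ in timelike directions.
\item Either $L(v)=g(v,v)/2$ for a Lorentzian metric $g$ whose timelike planes have nonnegative sectional curvature, or $L$ is preserved by the parallel transport of a Riemannian metric of nonpositive sectional curvature.
\end{enumerate}
\end{theorem}

Timelike concavity only involves the restriction of $L$ to the set $\Omega$ of future-directed timelike vectors. There it is just as rigid.

\begin{theorem}[Rigidity of timelike concavity]\label{th:time}
For a Finsler spacetime $(M,L)$, the following are equivalent.
\begin{enumerate}[{\rm (I)}]
\item $(M,L)$ is locally timelike concave.
\item $(M,L)$ is Berwald on $\Omega$ and $\bK\ge0$ in timelike directions.
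\item Either $L(v)=g(v,v)/2$ on $\Omega$ for a Lorentzian metric $g$ whose timelike planes have nonnegative sectional curvature, or $\Omega$ and $L|_\Omega$ are preserved by the parallel transport of a Riemannian metric of nonpositive sectional curvature.
\end{enumerate}
\end{theorem}

Capsules are governed by a modification of the flag curvature,
\[ \bQ_v(w)=-g_v\bigl(R_v(w),w\bigr)-\dot\bT_v(w)-|Z_v(w)|_v^2 . \]
Here $\bT$ is Shen's $\bT$-curvature, $\dot\bT$ is its derivative along the geodesic with velocity $v$, and $2Z_v$ is the gradient of $\bT_v$ on $v^\perp$ (Definition~\ref{df:Q}).

\begin{theorem}[Characterization of convex capsules]\label{th:cap}
For a Finsler spacetime $(M,L)$, the following are equivalent.
\begin{enumerate}[{\rm (I)}]
\item $(M,L)$ has convex future capsules.
\item $(M,L)$ has convex past capsules.
\item $\bT_v(w)=\bT_v(-w)$ and $\bQ_v(w)\ge0$ for all $v\in\Omega$ and $w\in v^\perp$.
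\end{enumerate}
\end{theorem}

The terms used above are explained in Definitions~\ref{df:Ber}, \ref{df:conc} and \ref{df:cap}. Since $\bT=0$ on a Berwald spacetime, the three theorems contain \cite[Theorem~1.1]{BEOR}. They also show that local concavity implies all the other conditions. There are no further implications.

\begin{proposition}[Sharpness]\label{pr:sharp}
In every dimension $n\ge2$, there are Finsler spacetimes which
\begin{enumerate}[{\rm (a)}]
\item are locally timelike concave and have convex capsules, but are not Berwald;
\item are locally timelike concave, but do not have convex capsules;
\item have convex capsules, but are not locally timelike concave.
\end{enumerate}
\end{proposition}

The alternatives in (III) of Theorems~\ref{th:main} and \ref{th:time} come from the next result, which requires no curvature bound.

\begin{theorem}[Metrizability]\label{th:met}
A Berwald spacetime is Lorentzian or admits a parallel timelike vector field. In both cases, its Chern connection is the Levi-Civita connection of a Lorentzian metric. The same holds for $L|_\Omega$ if $(M,L)$ is only Berwald on $\Omega$.
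\end{theorem}

The first step toward Theorems~\ref{th:main} and \ref{th:time} is taken from \cite[Lemma~3.1]{IL} and \cite[Lemma~5.1]{BEOR}: under concavity, linear parallel transport along geodesics preserves $L|_\Omega$. Our observation is that no auxiliary metric is needed afterwards. Freezing the second derivatives of the geodesic spray at any one direction gives a torsion-free connection compatible with $L|_\Omega$, and there is at most one such connection. For Theorem~\ref{th:met}, we show that $L$ is quadratic on a tangent space as soon as its linear isometry group is noncompact.

Section~\ref{sc:pre} fixes notation. Section~\ref{sc:conc} relates concavity to the Berwald condition and curvature, and Section~\ref{sc:met} treats metrizability. Theorem~\ref{th:cap} is proved in Section~\ref{sc:cap} and Proposition~\ref{pr:sharp} in Section~\ref{sc:ex}. We close with two questions in Section~\ref{sc:prob}.

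\section{Finsler spacetimes}\label{sc:pre}

Our conventions are those of \cite[\S2]{BEOR}; see also \cite{LMO}. Repeated indices are summed, and subscripts $x^j$, $v^i$ denote partial derivatives.

\subsection{Lorentz--Finsler structures and curvature}

Let $M$ be a connected smooth manifold of dimension $n\ge2$. Let $L\colon TM\lra\R$ be positively $2$-homogeneous and smooth on $TM\setminus\{0\}$, and suppose that $g_v=(g_{ij}(v)):=(L_{v^iv^j}(v))$ has signature $(-,+,\dots,+)$ for all $v\ne0$. Together with a smooth vector field $Y$ such that $L(Y)<0$, the pair $(M,L)$ is a \emph{Finsler spacetime}.

The component $\Omega_x$ of $\{L<0\}\cap T_xM$ containing $Y(x)$ is an open convex cone \cite{Be,Mi2}, and $\Omega:=\bigcup_x\Omega_x$ is a connected component of $\{L<0\}$. By a \emph{timelike} vector we always mean an element of $\Omega$. We put $F:=\sqrt{-2L}$ on $\overline\Omega$. For $v\in\Omega_x$, the form $g_v$ is positive definite on $v^\perp:=\{w\in T_xM\mid g_v(v,w)=0\}$. We write $|\cdot|_v$ for the associated norm and $w^\perp$ for the $g_v$-orthogonal projection of $w$ to $v^\perp$. The first two derivatives of $F|_{\Omega_x}$ at $v$ in a direction $w$ are
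\begin{equation}\label{eq:dF}
-\frac{g_v(v,w)}{F(v)}\qquad\text{and}\qquad-\frac{|w^\perp|_v^2}{F(v)}.
\end{equation}

Geodesics are the solutions of $\ddot\eta^i+G^i(\dot\eta)=0$, where $G(0):=0$ and
\begin{equation}\label{eq:G}
g_{ij}G^j=v^kL_{x^kv^i}-L_{x^i}=(v^kL_{x^k})_{v^i}-2L_{x^i}.
\end{equation}
The functions $G^i$ are positively $2$-homogeneous, hence $C^1$ across the zero section. We denote by $\gamma_v$ the geodesic with $\dot\gamma_v(0)=v$. Put $N^i_j:=\frac12G^i_{v^j}$ and $\delta_j:=\del_{x^j}-N_j^m\del_{v^m}$. The \emph{Chern connection} has the coefficients
\begin{equation}\label{eq:Chern}
\Gamma^i_{jk}:=\tfrac12g^{il}(\delta_jg_{lk}+\delta_kg_{jl}-\delta_lg_{jk}),
\end{equation}
and we have the standard identities $\Gamma^i_{jk}(v)v^jv^k=G^i(v)$ and $\delta_jL=0$. Let $D^S$ be the covariant derivative with coefficients $\Gamma^i_{jk}(S)$. For vector fields $V,W$ along a curve $\eta$, the product rule
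\begin{equation}\label{eq:prod}
\frac{\dd}{\dd t}\bigl[g_S(V,W)\bigr]=g_S(D^S_{\dot\eta}V,W)+g_S(V,D^S_{\dot\eta}W)
\end{equation}
holds if $\eta$ is a nonconstant geodesic and $S=\dot\eta$, and also if $\eta$ is arbitrary and $S=V$ vanishes nowhere \cite[(2.4), (2.5)]{BEOR}.

Along a nonconstant geodesic $\eta$ we write $J':=D^{\dot\eta}_{\dot\eta}J$. The variational fields of geodesic variations are the \emph{Jacobi fields}, that is, the solutions of $J''+R_{\dot\eta}(J)=0$. The curvature endomorphism $R_v$ is $g_v$-symmetric and $R_v(v)=0$. The \emph{flag curvature} is
\[ \bK(v,w):=\frac{g_v(R_v(w),w)}{g_v(v,v)g_v(w,w)-g_v(v,w)^2},\qquad v\in\Omega_x,\ w\in T_xM\setminus\R v . \]
The denominator is negative. Hence $\bK\ge0$ \emph{in timelike directions} means that $g_v(R_v(w),w)\le0$ for all $v\in\Omega$ and all $w$. Equivalently, all eigenvalues of $R_v$ are nonpositive for $v\in\Omega$.

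\subsection{Berwald conditions}

In order to treat Theorems~\ref{th:main} and \ref{th:time} together, we let
\[ \cA:=TM\setminus\{0\}\qquad\text{or}\qquad\cA:=\Omega . \]
In both cases, $\cA_x:=\cA\cap T_xM$ is a connected open cone containing $\Omega_x$, and $\cA$ is invariant under the geodesic flow.

\begin{definition}[Berwald on $\cA$]\label{df:Ber}
We call $(M,L)$ \emph{Berwald on $\cA$} if the functions $\Gamma^i_{jk}$ are constant on each $\cA_x$. They then define a smooth torsion-free affine connection $\nabla$ on $M$. For $\cA=TM\setminus\{0\}$, this is the usual notion of a \emph{Berwald spacetime}.
\end{definition}

The next lemma is well known. We prove it because we need its pointwise form.

\begin{lemma}[Compatible connections]\label{lm:conn}
Fix a chart, a point $x$, and numbers $\Lambda^i_{jk}=\Lambda^i_{kj}$. The following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $\Gamma^i_{jk}(v)=\Lambda^i_{jk}$ for all $v\in\cA_x$.
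\item $G^i(v)=\Lambda^i_{jk}v^jv^k$ for all $v\in\cA_x$.
\item $L_{x^j}(v)=\Lambda^i_{jk}v^kL_{v^i}(v)$ for all $v\in\cA_x$.
\end{enumerate}
Consequently, given a torsion-free connection $\nabla$, the spacetime is Berwald on $\cA$ with connection $\nabla$ if and only if the parallel transport of $\nabla$ preserves $\cA$ and $L|_\cA$.
\end{lemma}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by $\delta_jL=0$. Assume (c). Differentiating in $v^l$ and contracting with $v^j$, we get
\[ v^jL_{x^jv^l}=\Lambda^i_{jl}v^jL_{v^i}+g_{il}\Lambda^i_{jk}v^jv^k=L_{x^l}+g_{il}\Lambda^i_{jk}v^jv^k . \]
By \eqref{eq:G} this is (b), so $N^i_j=\Lambda^i_{jk}v^k$. Differentiating (c) twice now gives $\delta_jg_{kl}=\Lambda^i_{jk}g_{il}+\Lambda^i_{jl}g_{ik}$, and (a) follows from \eqref{eq:Chern}.

For the last assertion, note that (c) holds at every point if and only if $L(V)$ is constant for every $\nabla$-parallel field $V$ as long as $V\in\cA$. Such a field cannot leave $\cA$, since it does not vanish and $\Omega$ is a component of $\{L<0\}$.
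\end{proof}

If $(M,L)$ is Berwald on $\cA$, then the geodesics of $L$ and of $\nabla$ with velocity in $\cA$ coincide. Thus $R_v(w)=R^\nabla(w,v)v$ for $v\in\cA$, where $R^\nabla$ is the curvature tensor of $\nabla$.

\subsection{Time separation in convex neighborhoods}

Every point has arbitrarily small \emph{convex normal neighborhoods} $U$ \cite[Theorem~4]{Mi1}. For $y,z\in U$, there is a unique geodesic $[0,1]\lra U$ from $y$ to $z$. Its initial velocity $\exp_y^{-1}(z)$ is $C^1$ in $(y,z)$ and smooth for $y\ne z$. We write $y\ll_Uz$ if a timelike curve in $U$ runs from $y$ to $z$. The \emph{time separation} $\tau_U(y,z)$ is the supremum of the $F$-lengths of future-directed causal curves in $U$ from $y$ to $z$, or $0$ if there are none. By \cite[Theorem~6]{Mi1}, we have $y\ll_Uz$ if and only if $\exp_y^{-1}(z)\in\Omega$, and
\begin{equation}\label{eq:tau}
\tau_U(y,z)=\begin{cases}F\bigl(\exp_y^{-1}(z)\bigr)&\text{if }y\ll_Uz,\\0&\text{otherwise.}\end{cases}
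\end{equation}
Hence $\tau_U$ is continuous, and it is smooth where it is positive. If $U\subset\widetilde U$ are both convex normal, then $\tau_U=\tau_{\widetilde U}$ on $U\times U$.

The open sets $I_U^+(y):=\{\tau_U(y,\cdot)>0\}$ and $I_U^-(y):=\{\tau_U(\cdot,y)>0\}$ are nonempty and connected. Indeed, each is the image under $v\longmapsto\gamma_v(\pm1)$ of a subset of the convex cone $\Omega_y$ that contains all short vectors of $\Omega_y$ and is stable under multiplication by $(0,1]$.

\section{Concavity of Finsler spacetimes}\label{sc:conc}

\begin{definition}[Concavity, {\cite[Definition~3.1]{BEOR}}]\label{df:conc}
A Finsler spacetime is \emph{locally concave} if each point has a convex normal neighborhood $U$ with the following property. Whenever $\eta,\xi\colon[0,1]\lra U$ are geodesics such that $\eta(i)\ll_U\xi(i)$ or $\eta(i)=\xi(i)$ for each $i=0,1$, we have
\begin{equation}\label{eq:conc}
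\tau_U\bigl(\eta(t),\xi(t)\bigr)\ge(1-t)\tau_U\bigl(\eta(0),\xi(0)\bigr)+t\tau_U\bigl(\eta(1),\xi(1)\bigr),\qquad t\in[0,1].
\end{equation}
It is \emph{locally timelike concave} if this is required only for timelike $\eta$ and $\xi$.
\end{definition}

We say \emph{locally $\cA$-concave} for the first notion if $\cA=TM\setminus\{0\}$ and for the second if $\cA=\Omega$. We begin with the infinitesimal form of \eqref{eq:conc}.

\begin{lemma}[Concavity along Jacobi fields, {\cite[Lemma~3.7]{BEOR}}]\label{lm:Jac}
Let $(M,L)$ be locally $\cA$-concave and let $U$ be as in Definition~\ref{df:conc}. If $J$ is a timelike Jacobi field along a geodesic $\eta$ in $U$ with $\dot\eta\in\cA$, then $F(J)$ is concave.
\end{lemma}

\begin{proof}
Restrict $\eta$ to any compact interval, reparametrized as $[0,1]$, and let $\eta_s$ be a geodesic variation with variational field $J$. Then $\dot\eta_s\in\cA$ for small $s$, and $\exp_{\eta(t)}^{-1}(\eta_s(t))=sJ(t)+o(s)$. By \eqref{eq:tau}, we have $\eta(t)\ll_U\eta_s(t)$ for small $s>0$ and $\tau_U(\eta(t),\eta_s(t))/s\to F(J(t))$. Apply \eqref{eq:conc} to $\eta$ and $\eta_s$, divide by $s$, and let $s\downarrow0$.
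\end{proof}

\begin{theorem}[Concavity implies the Berwald condition]\label{th:Ber}
A locally $\cA$-concave Finsler spacetime is Berwald on $\cA$.
\end{theorem}

\begin{proof}
Fix $x\in M$ and a chart around $x$, and take $w\in\cA_x$ and $v\in\Omega_x$. The Jacobi field $J(t):=\del_s\gamma_{w+sv}(t)|_{s=0}$ along $\gamma_w$ is smooth for $t$ near $0$. By the geodesic equation, its components satisfy
\[ J^i(0)=0,\qquad\dot J^i(0)=v^i,\qquad\ddot J^i(0)=-2N^i_k(w)v^k . \]
Hence $J(t)=tV(t)$ for a smooth field $V$ with $V(0)=v$ and $\dot V^i(0)=-N^i_k(w)v^k$. For small $|t|$, the vector $V(t)$ is timelike and $f(t):=tF(V(t))$ is smooth. We have $f=F(J)$ for $t>0$ and $f=-F(-J)$ for $t<0$. Lemma~\ref{lm:Jac} gives $f''\le0$ for $t>0$ and $f''\ge0$ for $t<0$. Thus $f''(0)=0$, which means that $L(V(t))$ has derivative zero at $t=0$. In coordinates,
\begin{equation}\label{eq:key}
w^jL_{x^j}(v)=N^i_k(w)v^kL_{v^i}(v)\qquad\text{for all }w\in\cA_x,\ v\in\Omega_x .
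\end{equation}

The variables $v$ and $w$ in \eqref{eq:key} are independent. Differentiating in $w^j$, we obtain
\[ L_{x^j}(v)=\Lambda^i_{jk}(w)v^kL_{v^i}(v),\qquad\Lambda^i_{jk}(w):=\tfrac12G^i_{v^jv^k}(w). \]
For each fixed $w$, the numbers $\Lambda^i_{jk}(w)$ are symmetric in $j,k$ and satisfy condition (c) of Lemma~\ref{lm:conn} on $\Omega_x$. That lemma, applied to $\Omega$, yields
\[ G^i(v)=\Lambda^i_{jk}(w)v^jv^k\qquad\text{for all }v\in\Omega_x . \]
A quadratic form is determined by its values on an open set, so $\Lambda^i_{jk}(w)=:\Lambda^i_{jk}$ does not depend on $w\in\cA_x$. By Euler's theorem, $G^i(w)=\Lambda^i_{jk}w^jw^k$ for all $w\in\cA_x$. Lemma~\ref{lm:conn}, now applied to $\cA$, completes the proof.
\end{proof}

It remains to bring in the curvature. For $\cA=TM\setminus\{0\}$ we could now quote \cite[Theorems~3.6, 3.8]{BEOR}. To cover $\cA=\Omega$ as well, we adapt their arguments to the geodesics of $\nabla$, which may differ from those of $L$ outside $\overline\Omega$.

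\begin{lemma}[Second derivative of the norm]\label{lm:2nd}
Let $(M,L)$ be Berwald on $\Omega$, and let $J$ be a timelike $\nabla$-Jacobi field along an arbitrary $\nabla$-geodesic $\eta$. Then
\[ \frac{\dd^2}{\dd t^2}\bigl[F(J)\bigr]=\frac{g_J\bigl(R_J(\dot\eta),\dot\eta\bigr)-|(\nabla_tJ)^\perp|_J^2}{F(J)} . \]
\end{lemma}

\begin{proof}
In a $\nabla$-parallel frame along $\eta$, the function $F$ does not depend on $t$. By \eqref{eq:dF} and $\nabla_t\nabla_tJ=-R^\nabla(J,\dot\eta)\dot\eta$, it suffices to show that
\[ g_J(J,A\dot\eta)=g_J\bigl(R_J(\dot\eta),\dot\eta\bigr),\qquad A:=R^\nabla(J,\dot\eta). \]
The endomorphism $A$ belongs to the Lie algebra of the holonomy group, which preserves $L|_\Omega$. Hence $g_u(u,Au)=0$ for all $u\in\Omega_{\eta(t)}$. Differentiating at $u=J$ in the direction $\dot\eta$ gives $g_J(J,A\dot\eta)=-g_J(\dot\eta,AJ)$. Finally, $-AJ=R^\nabla(\dot\eta,J)J=R_J(\dot\eta)$.
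\end{proof}

\begin{proposition}[Concavity and curvature]\label{pr:curv}
Let $(M,L)$ be Berwald on $\cA$. Then it is locally $\cA$-concave if and only if $\bK\ge0$ in timelike directions.
\end{proposition}

\begin{proof}
Assume local $\cA$-concavity. Given $v,w\in\Omega_x$, let $J$ be the Jacobi field along $\gamma_w$ with $J(0)=v$ and $J'(0)=0$. Lemmas~\ref{lm:Jac} and \ref{lm:2nd} give $g_v(R_v(w),w)\le0$. This extends to all $w\in T_xM$, because the left-hand side is unchanged when $w$ is replaced by $w+cv$, which is timelike for large $c$.

Conversely, assume $\bK\ge0$. Choose neighborhoods $U\subset U'\subset U''$ of a given point such that $U$ and $U''$ are convex normal for $L$ and $U'$ is convex normal for $\nabla$. For $a,b\in TU'$, consider the $\nabla$-geodesic $[0,1]\lra U'$ between their base points. Let $J_{a,b}$ be the $\nabla$-Jacobi field along it with $J_{a,b}(0)=a$ and $J_{a,b}(1)=b$. It depends continuously on $(a,b)$. If $J_{a,b}$ is timelike on $[0,1]$, then Lemma~\ref{lm:2nd} gives
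\begin{equation}\label{eq:Jab}
F\bigl(J_{a,b}(t)\bigr)\ge(1-t)F(a)+tF(b).
\end{equation}
The pairs $(a,b)$ for which $J_{a,b}$ is timelike form an open subset of the connected space $(\Omega\cap TU')^2$. This subset contains the diagonal, and it is closed by \eqref{eq:Jab}. Hence it is the whole space. By continuity, $J_{a,b}(t)\in\overline\Omega$ and \eqref{eq:Jab} remain true when $a$ or $b$ is zero.

Let $\eta,\xi$ be geodesics in $U$ as in Definition~\ref{df:conc}, timelike if $\cA=\Omega$. They are $\nabla$-geodesics, and we may assume $\eta\ne\xi$. Let $\alpha_i\colon[0,1]\lra U$ be the geodesic from $\eta(i)$ to $\xi(i)$. Each $\alpha_i$ is timelike or constant, and they are not both constant. Let $\sigma(\cdot,s)$ be the $\nabla$-geodesic in $U'$ from $\alpha_0(s)$ to $\alpha_1(s)$. For $0<t<1$, the curve $\sigma(t,\cdot)$ joins $\eta(t)$ to $\xi(t)$ and has the timelike velocity $J_{\dot\alpha_0(s),\dot\alpha_1(s)}(t)$. By \eqref{eq:Jab}, its length is at least the right-hand side of \eqref{eq:conc}. Its length is also at most $\tau_{U''}(\eta(t),\xi(t))=\tau_U(\eta(t),\xi(t))$.
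\end{proof}

Theorem~\ref{th:Ber} and Proposition~\ref{pr:curv} prove (I) $\Leftrightarrow$ (II) in Theorems~\ref{th:main} and \ref{th:time}.

\section{Metrizability}\label{sc:met}

The holonomy group of a Berwald spacetime consists of linear isometries of a tangent space (cf.\ \cite{Sz,GM}). The next proposition shows that it can be unbounded only in the Lorentzian case. The hyperplane $E$ in the proof is an analog of the approximately stable hyperplanes of Lorentzian dynamics \cite{Ze}.

\begin{proposition}[Unbounded isometry groups]\label{pr:iso}
Let $(A_k)$ be an unbounded sequence of linear automorphisms of $T_xM$ preserving $\cA_x$ and $L|_{\cA_x}$. Then $g_v$ is independent of $v\in\cA_x$.
\end{proposition}

\begin{proof}
Fix a Euclidean inner product on $T_xM$, with norm $\|\cdot\|$. Let $C_v$ be the third derivative of $L|_{T_xM}$ at $v\ne0$. By homogeneity and the compactness of the Euclidean unit sphere, $\{g_v\mid v\ne0\}$ is a compact set of Lorentzian forms, and $\|C_v\|\le c/\|v\|$ for a constant $c$. For $v\in\cA_x$, we have
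\begin{equation}\label{eq:inv}
g_v=A_k^*g_{A_kv},\qquad C_v=A_k^*C_{A_kv}.
\end{equation}
Let $\sigma_k\ge\sigma_k'$ be the two largest singular values of $A_k$. After passing to a subsequence, $\sigma_k\to\infty$.

We claim that $(\sigma_k')$ is bounded. There is a $2$-plane $\Pi_k$ on which $\|A_k^{-1}u\|\le\|u\|/\sigma_k'$. Fix $v_0\in\Omega_x$. By \eqref{eq:inv}, the restriction of $g_{A_kv_0}$ to $\Pi_k$ has norm at most $\|g_{v_0}\|/(\sigma_k')^2$. If $(\sigma_k')$ were unbounded, a subsequential limit would give a Lorentzian form vanishing identically on a $2$-plane. This is impossible, and the claim follows.

Let $e_k$ be a unit vector with $\|A_ke_k\|=\sigma_k$, and let $E_k$ be its Euclidean orthogonal complement. Then $\|A_k|_{E_k}\|=\sigma_k'$ and $\|A_kv\|\ge\sigma_k|\langle v,e_k\rangle|$. We may assume $e_k\to e$, and we let $E$ be the Euclidean orthogonal complement of $e$. For $v\in\cA_x\setminus E$, we deduce from \eqref{eq:inv} that
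\[ \bigl\|C_v|_{E_k\times E_k\times E_k}\bigr\|\le\frac{c\,(\sigma_k')^3}{\sigma_k|\langle v,e_k\rangle|}\lra0 . \]
Thus $C_v$ vanishes on $E\times E\times E$. Since $C_v$ is symmetric, $C_v(v,\cdot,\cdot)=0$ by homogeneity, and $T_xM=E\oplus\R v$, we conclude that $C_v=0$. By continuity this holds on all of the connected set $\cA_x$, so $g_v$ is constant there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:met}]
Let $(M,L)$ be Berwald on $\cA$, and hence also on $\Omega$. By Lemma~\ref{lm:conn}, every parallel transport $P$ of $\nabla$ preserves $\cA$, $\Omega$ and $L|_\cA$. In particular,
\begin{equation}\label{eq:P}
P^*g_{Pv}=g_v\qquad\text{for }v\in\cA .
\end{equation}
Consider the full holonomy group of $\nabla$ at a point $x$.

Suppose that it is unbounded. By Proposition~\ref{pr:iso} and \eqref{eq:P}, the form $g_v$ is independent of $v\in\cA_y$ for every $y\in M$. So $g:=g_Y$ is a parallel Lorentzian metric, and $L(v)=g(v,v)/2$ on $\cA$.

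Suppose that it is bounded. Then its closure is a compact subgroup of $\mathrm{GL}(T_xM)$. The orbit of a vector $v\in\Omega_x$ under this subgroup lies in $\overline{\Omega}_x\cap\{L=L(v)\}\subset\Omega_x$. Its Haar average is fixed by the holonomy group and lies in $\Omega_x$ by convexity. It therefore extends to a parallel timelike vector field $X$. By \eqref{eq:P}, $g:=g_X$ is a parallel Lorentzian metric.

In both cases $\nabla$ is torsion-free and $\nabla g=0$, so $\nabla$ is the Levi-Civita connection of $g$.
\end{proof}

\begin{remark}[Regularity at the light cone]
For $\cA=\Omega$, the proof only uses that $L$ is smooth with nondegenerate Hessian on $\overline\Omega\setminus\{0\}$. Some such assumption is necessary, in view of the non-metrizable examples in \cite{FHPV}.
\end{remark}

\begin{proof}[Proof of {\rm (II) $\Leftrightarrow$ (III)} in Theorems~\ref{th:main} and \ref{th:time}]
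Suppose first that $L(v)=g(v,v)/2$ on $\cA$ for a Lorentzian metric $g$. Then $(M,L)$ is Berwald on $\cA$, each $\Omega_x$ is one of the two timelike cones of $g$, and $\bK$ is the sectional curvature of $g$. In this case (II) is equivalent to the first alternative in (III).

Now assume (II), with $L|_\cA$ not of this form. Theorem~\ref{th:met} provides a parallel timelike field $X$, which we normalize by $F(X)=1$. With $\omega:=g_X(X,\cdot)$, the Riemannian metric $h:=g_X+2\omega\otimes\omega$ is parallel, so its Levi-Civita connection is $\nabla$. We have $R^\nabla(\cdot,\cdot)X=0$, and hence $R^\nabla(\cdot,X)=0$ by the symmetries of the curvature tensor. Given $u\in TM$, the vector $v:=u+cX$ is timelike for large $c$, and
\[ R^\nabla(\cdot,u)u=R^\nabla(\cdot,v)v=R_v . \]
All eigenvalues of $R_v$ are nonpositive, so $h$ has nonpositive sectional curvature. (Eigenvalues are used in the same way in \cite[\S2.3]{IL}.)

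Conversely, under the second alternative in (III), Lemma~\ref{lm:conn} shows that $(M,L)$ is Berwald on $\cA$ and that $\nabla$ is the Levi-Civita connection of the given Riemannian metric. For $v\in\Omega$, the eigenvalues of $R_v=R^\nabla(\cdot,v)v$ are nonpositive, which means $\bK\ge0$.
\end{proof}

\begin{corollary}[Non-Lorentzian case]
Let $(M,L)$ be locally concave and not Lorentzian.
\begin{enumerate}[{\rm (a)}]
\item If $n=2$, then $L$ is independent of $x$ in suitable local coordinates.
\item If $(M,L)$ is simply connected and geodesically complete, then its geodesics are those of a Riemannian product $M=\R\times N$ with $N$ an Hadamard manifold, and \eqref{eq:conc} holds with $U=M$.
\end{enumerate}
\end{corollary}

\begin{proof}
The metric $h$ above has a nonzero parallel vector field. If $n=2$, it is therefore flat, and Lemma~\ref{lm:conn}(c) in affine coordinates gives (a). In (b), $h$ is complete, so it splits by de Rham's theorem. By the Cartan--Hadamard theorem, we can take $U=U'=U''=M$ in the proof of Proposition~\ref{pr:curv}.
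\end{proof}

\section{Convex capsules}\label{sc:cap}

A subset of a convex normal neighborhood $U$ is \emph{geodesically convex} if, for any two of its points $y,z$, it contains the geodesic in $U$ from $y$ to $z$.

\begin{definition}[Convex capsules, cf.\ {\cite[Definition~4.1]{BEOR}}]\label{df:cap}
A Finsler spacetime has \emph{convex future capsules} if each point has a convex normal neighborhood $U$ such that
\[ K^+_{\ge r}(\gamma):=\{z\in U\mid\tau_U(y,z)\ge r\text{ for some }y\in\gamma\} \]
is geodesically convex for all $r>0$ and all geodesics $\gamma$ in $U$. For \emph{convex past capsules}, replace $\tau_U(y,z)$ by $\tau_U(z,y)$.
\end{definition}

\begin{remark}[Range of $r$]
The definition in \cite{BEOR} is worded with a single $r>0$, but the proof of \cite[Proposition~4.3]{BEOR} uses all small $r$. This is unavoidable, since the capsules in a small neighborhood are empty for large $r$. Below, necessity uses only small $r$ and sufficiency is proved for all $r$. Hence these two readings are equivalent.
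\end{remark}

\subsection{Second variation between two geodesics}

\begin{definition}[Modified flag curvature]\label{df:Q}
For $v\in\Omega_x$ and $w\in v^\perp$, the \emph{$\bT$-curvature} \cite{Sh} is
\[ \bT_v(w):=-g_v(v,D^v_w\dot\gamma_w)=g_{ij}(v)v^i\bigl\{G^j(w)-\Gamma^j_{kl}(v)w^kw^l\bigr\}. \]
It is $C^1$ in $(v,w)$, also at $w=0$. Let $W$ be the field along $\gamma_v$ with $W(0)=w$ and $W'=0$. Define $\dot\bT_v(w)\in\R$ and $Z_v(w)\in v^\perp$ by
\[ \dot\bT_v(w):=\frac{\dd}{\dd t}\Bigl[\bT_{\dot\gamma_v(t)}\bigl(W(t)\bigr)\Bigr]_{t=0},\qquad
2g_v\bigl(Z_v(w),u\bigr)=\frac{\dd}{\dd s}\Bigl[\bT_v(w+su)\Bigr]_{s=0}\quad(u\in v^\perp), \]
and put
\[ \bQ_v(w):=-g_v\bigl(R_v(w),w\bigr)-\dot\bT_v(w)-|Z_v(w)|_v^2 . \]
\end{definition}

The function $\bQ$ is positively $2$-homogeneous in each of $v$ and $w$. For unit vectors, its first term is $\bK(v,w)$. A related correction of the flag curvature by $\bT$ appears, in the positive definite case, in \cite{SZ}.

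The role of $\bQ$ is as follows. Let $J$ be a Jacobi field along a timelike geodesic $\eta$ with $J\in\dot\eta^\perp$, and set
\[ \Phi_J:=g_{\dot\eta}(J',J)-\bT_{\dot\eta}(J). \]
By \eqref{eq:prod}, $J'\in\dot\eta^\perp$. Hence the derivative of $\bT_{\dot\eta}(J)$ is $\dot\bT_{\dot\eta}(J)+2g_{\dot\eta}(Z_{\dot\eta}(J),J')$. Using the Jacobi equation and completing the square, we find
\begin{equation}\label{eq:Phi}
\Phi_J'=\bigl|J'-Z_{\dot\eta}(J)\bigr|_{\dot\eta}^2+\bQ_{\dot\eta}(J).
\end{equation}

Now let $\eta\colon[0,r]\lra U$ be a timelike geodesic with $F(\dot\eta)=1$ in a convex normal neighborhood. For $a\in T_{\eta(0)}M$, $b\in T_{\eta(r)}M$ and $\lambda,\mu\in\R$, put
\begin{equation}\label{eq:phi}
\phi(s,t):=\tau_U\bigl(\gamma_a(s),\gamma_b(t)\bigr),\qquad H_{a,b}(\lambda,\mu):=\frac{\dd^2}{\dd u^2}\Bigl[\phi(\lambda u,\mu u)\Bigr]_{u=0}.
\end{equation}
For $\lambda<0$, the curve $u\longmapsto\gamma_a(\lambda u)$ need not be a geodesic. This is the origin of the evenness condition in Theorem~\ref{th:cap}.

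\begin{lemma}[Variation formulas]\label{lm:var}
At the origin, we have $\phi_s=g_{\dot\eta}(\dot\eta(0),a)$ and $\phi_t=-g_{\dot\eta}(\dot\eta(r),b)$. If both vanish, then the Jacobi field $J$ with $J(0)=\lambda a$ and $J(r)=\mu b$ is orthogonal to $\dot\eta$, and
\begin{equation}\label{eq:H}
H_{a,b}(\lambda,\mu)=-\bigl[g_{\dot\eta}(J',J)\bigr]_0^r+\mu^2\bT_{\dot\eta(r)}(b)-\lambda^2\bT_{\dot\eta(0)}(a).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta\longmapsto\sigma(\theta,u)$, $\theta\in[0,r]$, be the geodesic from $\gamma_a(\lambda u)$ to $\gamma_b(\mu u)$. Put $S:=\del_\theta\sigma$, $V:=\del_u\sigma$ and $\ell(u):=\phi(\lambda u,\mu u)=rF(S)$. By \eqref{eq:prod} and $D^S_SV=D^S_VS$,
\[ \del_\theta\bigl[g_S(S,V)\bigr]=g_S(S,D^S_VS)=\frac12\del_u\bigl[g_S(S,S)\bigr]=-\frac{\ell\ell'}{r^2}. \]
Thus $\ell\ell'/r=-[g_S(S,V)]_0^r$. At $u=0$, this gives the first derivatives. If they vanish, the displayed identity shows that $J=V(\cdot,0)$ is orthogonal to $\dot\eta$, and a second differentiation yields
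\[ \ell''(0)=-\bigl[g_{\dot\eta}(J',J)+g_{\dot\eta}(\dot\eta,D^{\dot\eta}_VV)\bigr]_0^r . \]
At $\theta=0$ we have $D^{\dot\eta}_VV=\lambda^2D^{\dot\eta}_a\dot\gamma_a$, and at $\theta=r$ we have $D^{\dot\eta}_VV=\mu^2D^{\dot\eta}_b\dot\gamma_b$. This proves \eqref{eq:H}.
\end{proof}

\begin{proposition}[Convex capsules imply $\bQ\ge0$]\label{pr:nec}
In Theorem~\ref{th:cap}, each of {\rm (I)} and {\rm (II)} implies {\rm (III)}.
\end{proposition}

\begin{proof}
Take $v\in\Omega_x$ with $F(v)=1$, $w\in v^\perp\setminus\{0\}$ and $\ve\in\{\pm1\}$. Let $U$ be a neighborhood of $x$ as in Definition~\ref{df:cap}. Let $J$ be the Jacobi field along $\eta:=\gamma_v$ with $J(0)=w$ and $J'(0)=Z_v(w)$; it is orthogonal to $\dot\eta$. For small $r>0$, consider \eqref{eq:phi} with $a:=\ve w$ and $b:=J(r)$. The origin is a critical point of $\phi$. Applying \eqref{eq:H} to Jacobi fields vanishing at one endpoint, we see that $\phi_{ss}(0,0)$ and $\phi_{tt}(0,0)$ are both $-|w|_v^2/r+O(1)$ as $r\to0$. So they are negative for small $r$.

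We claim that $H_{a,b}\le0$. Otherwise, $\phi_{ss}\phi_{tt}-\phi_{st}^2<0$ at the origin. Choose $\delta>0$ such that $\phi>0$ and $\phi_{ss}<0$ on $[-\delta,\delta]^2$. By the implicit function theorem, $f(t):=\max_{|s|\le\delta}\phi(s,t)$ is smooth near $0$, with
\[ f(0)=r,\qquad f'(0)=0,\qquad f''(0)=\phi_{tt}-\frac{\phi_{st}^2}{\phi_{ss}}>0 . \]
Thus $r':=\min\{f(-t),f(t)\}>r$ for small $t>0$. The capsule $K^+_{\ge r'}(\gamma_a|_{[-\delta,\delta]})$ contains $\gamma_b(-t)$ and $\gamma_b(t)$ but not $\gamma_b(0)$, which contradicts (I). Interchanging $s$ and $t$ contradicts (II) in the same way. The claim follows.

For $(\lambda,\mu)=(\ve,1)$, the Jacobi field in \eqref{eq:H} is our $J$. The inequality $H_{a,b}(\ve,1)\le0$ therefore reads
\[ \Phi_J(r)-\Phi_J(0)\ge\bT_v(w)-\bT_v(\ve w). \]
Taking $\ve=-1$ and $r\to0$ gives $\bT_v(w)\le\bT_v(-w)$, and equality follows on replacing $w$ by $-w$. Taking $\ve=1$ gives $\Phi_J'(0)\ge0$. By \eqref{eq:Phi} and the choice of $J'(0)$, this is $\bQ_v(w)\ge0$.
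\end{proof}

\subsection{From the curvature condition to convexity}

Condition (III) gives only a non-strict inequality, and only at critical points. We first turn it into a differential inequality, a device familiar from the study of infinitesimally convex hypersurfaces (cf.\ \cite{BCGS}). Fix any convex normal neighborhood $U$.

\begin{lemma}[Hessian estimates]\label{lm:Hess}
Assume {\rm (III)} of Theorem~\ref{th:cap}. Let $\gamma,\alpha$ be geodesics in $U$ and $\phi(s,t):=\tau_U(\gamma(s),\alpha(t))$. The following hold on $\{\phi>0\}$.
\begin{enumerate}[{\rm (a)}]
\item If $\gamma$ is nonconstant, then $\phi_{ss}<0$ wherever $\phi_s=0$. If $\alpha$ is nonconstant, then $\phi_{tt}<0$ wherever $\phi_t=0$.
\item On each compact subset, there is a constant $c$ such that $\phi_{ss}\le c|\phi_s|$, $\phi_{tt}\le c|\phi_t|$ and
\[ \lambda^2\phi_{ss}+2\lambda\mu\phi_{st}+\mu^2\phi_{tt}\le c(\lambda^2+\mu^2)\bigl(|\phi_s|+|\phi_t|\bigr)\qquad\text{for all }\lambda,\mu\in\R . \]
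\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\colon[0,r]\lra U$ be the unit speed geodesic from $\gamma(s)$ to $\alpha(t)$. For any $a\in\dot\eta(0)^\perp$ and $b\in\dot\eta(r)^\perp$, the evenness of $\bT$, \eqref{eq:H} and \eqref{eq:Phi} give
\begin{equation}\label{eq:Hneg}
H_{a,b}(\lambda,\mu)=\Phi_J(0)-\Phi_J(r)\le-\int_0^r\bigl|J'-Z_{\dot\eta}(J)\bigr|^2_{\dot\eta}\,\dd\theta\le0 .
\end{equation}

(a) If $\phi_s=0$, then \eqref{eq:Hneg} applies to $\phi_{ss}=H_{\dot\gamma(s),0}(1,0)$. Here $J\not\equiv0$ and $J(r)=0$, so the integrand equals $|J'(r)|_{\dot\eta}^2>0$ at $\theta=r$. Hence $\phi_{ss}<0$. The second assertion is symmetric.

(b) In charts around the endpoints $y,z$ of $\eta$, we have, for arbitrary $a$ and $b$,
\[ H_{a,b}(\lambda,\mu)=\del^2\tau_U\bigl((\lambda a,\mu b),(\lambda a,\mu b)\bigr)-\lambda^2\del_y\tau_U\bigl(G(a)\bigr)-\mu^2\del_z\tau_U\bigl(G(b)\bigr). \]
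Since $G$ is $C^1$, the coefficients of this quadratic form in $(\lambda,\mu)$ are Lipschitz in $(a,b)$ on bounded sets, locally uniformly in $(y,z)$. Take $a=\dot\gamma(s)$ and $b=\dot\alpha(t)$. By Lemma~\ref{lm:var}, their projections to $\dot\eta^\perp$ are $a^\perp=a+\phi_s\dot\eta(0)$ and $b^\perp=b-\phi_t\dot\eta(r)$. Comparing $H_{a,b}$ with $H_{a^\perp,b^\perp}\le0$ gives the last inequality. Comparing $H_{a,0}$ with $H_{a^\perp,0}$, and $H_{0,b}$ with $H_{0,b^\perp}$, gives the first two.
\end{proof}

These estimates say nothing where $\tau_U$ vanishes. The next lemma deals with that region.

\begin{lemma}[Continuity argument]\label{lm:cont}
Let $\rho\colon U\lra[0,\infty)$ be continuous, with $O:=\{\rho>0\}$ connected. Suppose that every geodesic $\alpha\colon[0,1]\lra O$ satisfies
\begin{equation}\label{eq:min}
\rho\bigl(\alpha(t)\bigr)\ge\min\bigl\{\rho\bigl(\alpha(0)\bigr),\rho\bigl(\alpha(1)\bigr)\bigr\},\qquad t\in[0,1].
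\end{equation}
Then $O$ and all the sets $\{\rho\ge r\}$, $r>0$, are geodesically convex.
\end{lemma}

\begin{proof}
Consider the pairs $(y,z)\in O\times O$ for which the geodesic in $U$ from $y$ to $z$ lies in $O$. This set contains the diagonal. It is open by the continuous dependence of geodesics on their endpoints, and closed in $O\times O$ by \eqref{eq:min}. Hence it is all of $O\times O$. The assertion on $\{\rho\ge r\}$ now follows from \eqref{eq:min}.
\end{proof}

\begin{proposition}[$\bQ\ge0$ implies convex capsules]\label{pr:suff}
In Theorem~\ref{th:cap}, {\rm (III)} implies {\rm (I)} and {\rm (II)}.
\end{proposition}

\begin{proof}
First let $\rho$ be $\tau_U(y,\cdot)$ or $\tau_U(\cdot,y)$ for a point $y\in U$. By Lemma~\ref{lm:Hess}(a), $\rho$ has no interior local minimum along a nonconstant geodesic in $\{\rho>0\}$. So Lemma~\ref{lm:cont} applies. It shows that $I_U^\pm(y)$ and the capsules of constant geodesics are geodesically convex.

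Now let $\gamma$ be a nonconstant geodesic in $U$. Since increasing unions of geodesically convex sets are geodesically convex, we may assume that its domain is $[0,1]$. Put
\[ \rho(z):=\max_{s\in[0,1]}\tau_U\bigl(\gamma(s),z\bigr), \]
so that $K^+_{\ge r}(\gamma)=\{\rho\ge r\}$. The set $\{\rho>0\}$ is connected, because it is the union of the connected sets $I_U^+(\gamma(s))$, which meet for nearby values of $s$. It remains to verify \eqref{eq:min} for a geodesic $\alpha\colon[0,1]\lra\{\rho>0\}$. Extend $\gamma$ and $\alpha$ slightly, and define $\phi$ as in Lemma~\ref{lm:Hess}.

For each $t$, the set $\{s\in[0,1]\mid\phi(s,t)>0\}$ is an interval, since $I^-_U(\alpha(t))$ is geodesically convex. By Lemma~\ref{lm:Hess}(a), $\phi(\cdot,t)$ has no interior local minimum on this interval. It therefore has a unique maximizer $\psi(t)\in[0,1]$, and $\psi$ is continuous by compactness.

In fact, $\psi$ is Lipschitz. Fix $t_0$. If $\phi_s(\psi(t_0),t_0)\ne0$, then $\psi$ takes values in $\{0,1\}$ near $t_0$ and is constant there. Otherwise $\phi_{ss}<0$ near $(\psi(t_0),t_0)$, and the equation $\phi_s=0$ locally defines a smooth function $s=\tilde\psi(t)$. For $t$ near $t_0$, $\psi(t)$ is then the point of $[0,1]$ closest to $\tilde\psi(t)$.

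Put $f(t):=\rho(\alpha(t))=\phi(\psi(t),t)$. At a point $t\in(0,1)$ where $\psi$ is differentiable, one of the following holds, with the derivatives of $\phi$ taken at $(\psi(t),t)$:
\begin{itemize}
\item $\psi(t)\in\{0,1\}$, and then $\psi'(t)=0$;
\item $\psi(t)\in(0,1)$, and then $\phi_s=0$ and $\phi_{ss}\psi'+\phi_{st}=0$.
\end{itemize}
In both cases $f'(t)=\phi_t(\psi(t),t)$. Hence this formula holds everywhere, $f'$ is Lipschitz, and $f''=\phi_{st}\psi'+\phi_{tt}$ almost everywhere. In the first case $f''=\phi_{tt}$. In the second case $f''=(\psi')^2\phi_{ss}+2\psi'\phi_{st}+\phi_{tt}$. Since $\psi'$ is bounded, Lemma~\ref{lm:Hess}(b) gives a constant $c$ such that
\[ f''\le c|f'|\qquad\text{almost everywhere on }[0,1]. \]
By Gronwall's inequality for $\max\{f',0\}$, if $f'(t_0)\le0$ then $f'\le0$ on $[t_0,1]$. Thus $f$ is first nondecreasing and then nonincreasing, which proves \eqref{eq:min} and hence (I).

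For (II), use $\rho(y):=\max_t\tau_U(y,\gamma(t))$ and interchange the two variables of $\phi$. Lemma~\ref{lm:Hess} is symmetric in them.
\end{proof}

Propositions~\ref{pr:nec} and \ref{pr:suff} together prove Theorem~\ref{th:cap}.

\section{Examples}\label{sc:ex}

We now prove Proposition~\ref{pr:sharp}. Here $(e_i)$ is the standard basis of $\R^n$ and $\|\cdot\|$ is the Euclidean norm.

\subsection{Spacelike perturbations of Minkowski space}

Let $2L_0(v):=-(v^1)^2+\sum_{i\ge2}(v^i)^2$. Choose a positively $2$-homogeneous function $\beta\in C^\infty(\R^n\setminus\{0\})$ with $\beta(e_2)=1$, supported in a narrow cone around $e_2$ on which $L_0>0$. Both Lagrangians below equal $L_0$ at $x=0$ and for $v$ outside that cone. So they define Finsler spacetimes on a small ball around $0$, time-oriented by $e_1$, with $L=L_0$ on $\Omega$. They are locally timelike concave by Theorem~\ref{th:time}.

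\begin{proof}[Proof of Proposition~\ref{pr:sharp}{\rm (a)}]
On $\{L_0>0\}$, put
\[ L:=\tfrac12f^2,\qquad f(x,v):=\sqrt{2L_0(v)}+x^i\beta_{v^i}(v), \]
and put $L:=L_0$ elsewhere. On $\{L_0>0\}$, we have $L_{x^i}=f\beta_{v^i}$ and $v^kL_{x^k}=2f\beta$. By \eqref{eq:G}, $g_{ij}G^j=2\beta f_{v^i}=(2\beta/f)L_{v^i}$, that is, $G(v)=(2\beta/f)v$. Elsewhere $G=0$. Since $G$ vanishes on $\Omega_x$ but not at $e_2$, it is not quadratic, and $L$ is not Berwald. For $v\in\Omega$ and $w\in v^\perp$, we have $\bT_v(w)=g_v(v,G(w))=0$ because $G(w)\in\R w$. As $R_v=0$, we get $\bQ=0$. The capsules are convex by Theorem~\ref{th:cap}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}{\rm (b)}]
Put $L:=L_0+x^1\beta(v)$. At $x=0$, \eqref{eq:G} gives $G(\pm e_2)=\beta(\pm e_2)e_1$. Hence $\bT_{e_1}(e_2)=-1$ and $\bT_{e_1}(-e_2)=0$, so (III) of Theorem~\ref{th:cap} fails.
\end{proof}

\subsection{A timelike Hilbert geometry}

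Classical Hilbert geometries have convex capsules \cite{Bu2}, but only the hyperbolic one is Busemann convex \cite{KeS}. This suggests looking at Busemann's timelike Hilbert geometries \cite{Bu3,PY}, which generalize de Sitter space. Their Lagrangian is a priori defined only on the causal cone. We choose a convex body bounded by a cubic, so that complex roots extend it to all directions.

\begin{proof}[Proof of Proposition~\ref{pr:sharp}{\rm (c)}]
Let $M$ be a small ball around $2e_1$, and let $p(x):=\|x\|^2-1+\ve(x^1)^3$ with $\ve>0$ small. For $x\in M$ and $v\ne0$, consider the cubic polynomial $\Theta\longmapsto\Theta^3p(x+v/\Theta)$. For $\ve=0$, it is
\[ \Theta\bigl\{(\|x\|^2-1)\Theta^2+2\langle x,v\rangle\Theta+\|v\|^2\bigr\}, \]
and $0$ is a simple root. For small $\ve$ it thus has a simple real root $\Theta_0=O(\ve\|v\|)$, which is smooth in $(\ve,x,v)$ and $1$-homogeneous in $v$. The other two roots $\Theta_1,\Theta_2\in\mathbf C$ are bounded away from $0$ for $\|v\|=1$. Their symmetric functions
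\[ P:=\frac{\Theta_1+\Theta_2}{2},\qquad L:=-\frac{(\Theta_1-\Theta_2)^2}{8} \]
are real and smooth. For $\ve=0$,
\[ 2L=\frac{(\|x\|^2-1)\|v\|^2-\langle x,v\rangle^2}{(\|x\|^2-1)^2} \]
is a Lorentzian metric. Hence, for small $\ve$, $(M,L)$ is a Finsler spacetime, time-oriented by $Y(x)=-x$.

\emph{Geodesics.}
Where $L\ne0$, the roots are simple. Differentiating $p(x+v/\Theta)=0$ gives $\Theta_{x^i}=\Theta\Theta_{v^i}$ for $\Theta=\Theta_1,\Theta_2$. It follows that $L_{x^i}=2LP_{v^i}+PL_{v^i}$, and by density this holds for all $v\ne0$. Then $v^kL_{x^k}=4PL$, and \eqref{eq:G} yields $G(v)=2Pv$. So the geodesics are reparametrized straight segments, and geodesic convexity is ordinary convexity.

\emph{Failure of timelike concavity.}
Suppose that $G$ is quadratic on $\Omega_x$. Then $2(n+1)P=G^i_{v^i}$ is linear there. Since the sum of the three roots is linear in $v$, the root $\Theta_0$ agrees on $\Omega_x$ with a linear form $l$. We have $l\ne0$, because the product of the roots is $-\ve(v^1)^3/p(x)$. Thus $p$ vanishes on an open subset of the hyperplane $\{x+u\mid l(u)=1\}$, and hence on all of it. But the restriction of $p$ to a hyperplane has degree $3$ if $x^1$ is nonconstant on it, and degree $2$ otherwise. This contradiction and Theorem~\ref{th:time} show that $(M,L)$ is not locally timelike concave.

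\emph{Capsules.}
For small $\ve$, the set $B:=\{\|x\|\le3/2,\ p(x)\le0\}$ is a strictly convex body close to the unit ball and disjoint from $M$. The real zeros of $p$ outside $\del B$ tend to infinity as $\ve\to0$. Hence the real roots among $\Theta_1,\Theta_2$ correspond exactly to the intersections of the line $x+\R v$ with $\del B$. It follows that $v\in\Omega_x$ if and only if $\{t>0\mid x+tv\in B\}$ is a nondegenerate interval $[t_1,t_2]$, and then $F(v)=(t_1^{-1}-t_2^{-1})/2$.

Let $U$ be a convex normal neighborhood and $y\ll_Uz$. Take $t_1,t_2$ as above for $x=y$ and $v=z-y$; then $1<t_1<t_2$. With $\lambda_i:=1-t_i^{-1}\in(0,1)$, we obtain
\[ \tau_U(y,z)=\frac12\int_0^1\Bigl(\frac1{t_1-t}-\frac1{t_2-t}\Bigr)\dd t=\frac12\log\frac{\lambda_2}{\lambda_1}. \]
Write $\hat x:=(x,1)\in\R^{n+1}$, and let $\cC:=\{c\hat x\mid c>0,\ x\in B\}$, a convex cone. For any $y,z\in U$, we have $\hat z-\lambda\hat y\in\cC$ if and only if $\lambda<1$ and $y+(z-y)/(1-\lambda)\in B$. The set of such $\lambda$ is $[\lambda_1,\lambda_2]$ if $y\ll_Uz$, and has at most one element otherwise. Therefore $z\in U$ lies in $K^+_{\ge r}(\gamma)$ if and only if
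\[ \hat z-q\in\cC\quad\text{and}\quad\hat z-e^{2r}q\in\cC\qquad\text{for some }q\in\{\lambda\hat y\mid\lambda>0,\ y\in\gamma\}. \]
Since $\gamma$ is a segment, these conditions define a convex set of pairs $(z,q)$. Its projection $K^+_{\ge r}(\gamma)$ is convex. The past capsules are then convex by Theorem~\ref{th:cap}.
\end{proof}

\section{Further problems}\label{sc:prob}

\subsection{Lower regularity}

The passage from \eqref{eq:key} to the Berwald condition on $\Omega$ uses $L$ only on the open cone, whereas Proposition~\ref{pr:iso} needs regularity up to the light cone. For Lagrangians that are singular there, as in \cite{FHPV}, we do not know what should replace (III) of Theorem~\ref{th:time}. One may also ask whether a similar alternative holds for concave Lorentzian length spaces.

\subsection{Spacetimes with convex capsules}

Theorem~\ref{th:cap} is a pointwise criterion, and we have no structure theorem to go with it. The norm $|\cdot|_v$ degenerates as $v$ approaches the light cone, so the term $|Z_v(w)|_v^2$ may make $\bQ\ge0$ quite restrictive for $n\ge3$. Can the non-Berwald spacetimes with convex capsules be classified in these dimensions?

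\end{document}
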